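\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{\textbf{Unitary groups of positive height in crossed product von Neumann algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M=A\rtimes\Lambda$ be a tracial crossed product. The height of a group $\cG$ of unitaries of $M$ is the infimum over $x\in\cG$ of the size of the largest Fourier coefficient of $x$. We characterize the groups of positive height, with no assumption on $\Lambda$, on the action or on $\cG$. If $\Lambda$ is i.c.c. and $\cG$ generates the factor $M$, they are exactly the groups which are virtually conjugate into $\cU(A)\cdot\Lambda$. Height greater than $1/\sqrt2$ then forces unitary conjugacy, and this constant is optimal. In general, one has to enlarge a central subgroup of a subgroup of $\Lambda$ to a real vector space. These results remove the weak mixing hypotheses from a theorem of Hashiba.
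\end{abstract}

\section{INTRODUCTION}
A trace preserving action of a countable group $\Lambda$ on a tracial von Neumann algebra $A$ gives rise to the \textit{crossed product} $M=A\rtimes\Lambda$, generated by $A$ and the canonical unitaries $\{v_h\}_{h\in\Lambda}$. Rigidity theory asks when a second decomposition $M=B\rtimes\Gamma$ has to agree with the first one. To compare $B$ with $A$, one uses Popa's \textit{intertwining-by-bimodules technique} \cite{Po}. To compare the canonical unitaries $\{u_g\}_{g\in\Gamma}$ with $\{v_h\}_{h\in\Lambda}$, one uses the \textit{height}
\[
\hgt(x)=\max_{h\in\Lambda}\|E_A(xv_h^*)\|_2,\qquad \hgt(\cG)=\inf_{x\in\cG}\hgt(x)
\]
of an element $x\in M$ and of a group of unitaries $\cG$.

This notion originates in \cite{Io} and \cite{IPV}. Ioana, Popa and Vaes proved in \cite[Theorem 3.1]{IPV} that if $L(\Gamma)=L(\Lambda)$ for i.c.c. groups and $\hgt(\Gamma)>0$, then $\mathbb{T}\Gamma$ and $\mathbb{T}\Lambda$ are unitarily conjugate. Krogager and Vaes \cite[Theorem 4.1]{KV} extended this to groups $\cG$ in a corner of $L(\Lambda)$. They assume that $\Ad\cG$ is weakly mixing and that $\cG''$ does not intertwine into the algebra of the centralizer of any $h\neq e$. Twisted group algebras are treated in \cite[Section 4]{DV}, and \cite{CFS} contains a recent application of the criterion.

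The work closest to ours is that of Hashiba \cite{Ha}. He considers a $\mathrm{II}_1$ factor $M=A\rtimes\Lambda=B\rtimes\Gamma$ with $\Lambda$ i.c.c., and the group $\cG=\cU(B)\cdot\Gamma$. By \cite[Theorem 1.1]{Ha}, positive height implies that $\cG$ can be conjugated into $\cU(A)\cdot\Lambda$, provided that $\Ad\cG$ is weakly mixing on $L^2(M)\ominus\C$ and $\Lambda$ is weakly mixing on $L^2(Z(A))\ominus\C$. For group measure space decompositions, these hypotheses force both actions to be weakly mixing. Our first result removes them and gives an equivalence with sharp bounds.

\begin{thm}\label{main1}
Let $M=A\rtimes\Lambda$ be a $\mathrm{II}_1$ factor with $\Lambda$ i.c.c., and let $\cG\subset\cU(M)$ be a subgroup with $\cG''=M$, for instance $\cG=\cU(B)\cdot\Gamma$ where $M=B\rtimes\Gamma$. Then $\hgt(\cG)>0$ if and only if the following objects exist.
\begin{itemize}
\item A projection $r\in M$, with stabilizer $\cG_0\subset\cG$, whose distinct $\cG$-conjugates form a partition of unity.
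\item A projection $f\in Z(A)$, with stabilizer $\Lambda_0\subset\Lambda$, whose distinct $\Lambda$-translates form a partition of unity.
\item A surjective homomorphism $\delta:\cG_0\to\Lambda_0$, an integer $k$ and a partial isometry $w\in M_{k,1}(M)$ with $w^*w=r$, $ww^*\in M_k(Af)$ and
\[wxw^*\in M_k(Af)\,v_{\delta(x)}\quad\text{for all }x\in\cG_0.\]
\end{itemize}
They can be chosen so that $[\cG:\cG_0]\le\hgt(\cG)^{-2}$ and $[\Lambda:\Lambda_0]\le\hgt(\cG)^{-2}$. Moreover, there is a unitary $w\in M$ with $w\cG w^*\subset\cU(A)\cdot\Lambda$ in each of the following cases.
\begin{enumerate}
\item $\hgt(\cG)>1/\sqrt2$.
\item $\hgt(\cG)>0$, every finite index subgroup of $\cG$ acts ergodically on $M$ by conjugation, and every finite index subgroup of $\Lambda$ acts ergodically on $Z(A)$.
\end{enumerate}
\end{thm}

The second case contains Hashiba's theorem. The constant $1/\sqrt2$ is optimal, and neither ergodicity condition can be omitted (Remark \ref{sharp}).

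Our second result has no hypotheses. One might expect that positive height always comes from a homomorphism of a finite index subgroup of $\cG$ into $\Lambda$, perhaps modulo a finite group. This is false, as the real powers of the generator of $L(\mathbb{Z})$ show (Remark \ref{real}). It becomes true once real powers of central elements are allowed. For a group $\Lambda_0$ with a finitely generated central subgroup $C$, set
\[
C_\R=C\otimes_{\mathbb Z}\R\cong\R^d,\qquad \Lambda_0\times_CC_\R=(\Lambda_0\times C_\R)/\{(c,-c\otimes1)\mid c\in C\},
\]
and write $[h,t]$ for the class of $(h,t)$. This is a Lie group, in which the quotient of $\Lambda_0$ by the finite torsion subgroup of $C$ is a cocompact lattice. Let $L^2(M)^\infty$ be the Hilbert space of square summable columns with entries in $L^2(M)$.

\begin{thm}\label{main2}
Let $M=A\rtimes\Lambda$ be any tracial crossed product, $p\in M$ a non-zero projection and $\cG\subset\cU(pMp)$ a subgroup. Then $\hgt(\cG)>0$ if and only if there exist
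\begin{itemize}
\item a finite index subgroup $\cG_0\subset\cG$,
\item a subgroup $\Lambda_0\subset\Lambda$ and a finitely generated central subgroup $C\subset\Lambda_0$,
\item a homomorphism $\delta:\cG_0\to\Lambda_0\times_CC_\R$ and a non-zero continuous map $w:C_\R\to L^2(M)^\infty$,
\end{itemize}
such that for all $x\in\cG_0$ and $s\in C_\R$ we have
\begin{equation}\label{model}
w(s+t)\,x\in\cU(M_\infty(A))\,v_h\,w(s)\quad\text{whenever }\delta(x)=[h,t].
\end{equation}
Moreover, $[\cG:\cG_0]$ and the number of generators of $C$ can be bounded by a constant depending only on $\hgt(\cG)$.
\end{thm}

If $C$ is trivial, (\ref{model}) is the usual intertwining relation $wx=a_xv_{\delta(x)}w$. We make no attempt to optimize the constant in Theorem \ref{main2}. Theorems \ref{central} and \ref{mixing} give more precise conclusions under either one of the two hypotheses of \cite[Theorem 4.1]{KV}. All our results also hold for cocycle crossed products.

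The proofs in \cite{IPV,KV,Ha} rest on the comultiplication, and use weak mixing to turn intertwiners into unitaries. We work instead with the action of $\cG\times\Lambda$ on $\langle M,e_A\rangle$. We maximize an invariant $\ell^4$-seminorm and show that the maximizers form a compact set modulo $\Lambda$, following the concentration-compactness principle of Lions \cite{Li}. The central subgroup $C$ is then obtained by the argument of Fujiwara and Kapovich \cite{FK} on quasi-homomorphisms. The passage from projections in $\langle M,e_A\rangle$ to partial isometries, and the use of the center valued trace, are modeled on \cite[Lemma 3.4 and Remark 3.5]{Ha}.

\section{PRELIMINARIES}
\subsection{Terminology}
We write $M_\infty(M)=B(\ell^2(\mathbb N))\bar\otimes M$, with the trace $\Tr\otimes\tau$, and $M_{k,1}(M)$ for the bounded columns of length $k\le\infty$. Elements of $M$ act entrywise on columns and matrices, and $E_A$ is also applied entrywise. A unitary representation is \textit{weakly mixing} if no non-zero vector has a precompact orbit.

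For a semifinite von Neumann algebra, the square root $L^1_+\to L^2_+$ is continuous by the Powers--St\o rmer inequality. Hence $b\mapsto|b|$ is continuous on $L^2$. If $\phi$ is a Lipschitz function with $\phi(0)=0$, then $b\mapsto\phi(b)$ is continuous on the self-adjoint part of $L^2$. We refer to \cite{AP} for background. We also use \textit{Neumann's lemma} \cite{Ne}: a group is not a finite union of cosets of subgroups of infinite index.

\subsection{Popa's intertwining technique}
We need the following form of the criterion of \cite[Section 2]{Po}. Let $Q\subset M$ be a von Neumann subalgebra and $\cG\subset\cU(pMp)$ a subgroup. Then $\cG''\nprec_MQ$ if and only if there is a net $x_n\in\cG$ with $\|E_Q(yx_ny')\|_2\to0$ for all $y,y'\in M$.

If $\Lambda_1\subset\Lambda$ has infinite index, Neumann's lemma gives a sequence in $\Lambda$ which eventually leaves every set $s\Lambda_1t$. Therefore $A\rtimes\Lambda\nprec A\rtimes\Lambda_1$.

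\subsection{Crossed products}
Let $M=A\rtimes\Lambda$ and $\sigma_h=\Ad v_h|_A$. We only use that $v_e=1$, that $v_h$ normalizes $A$, that $v_hv_k\in\cU(A)v_{hk}$, and that $E_A(v_h)=0$ for $h\neq e$. So cocycle actions are allowed. The height is a seminorm on $M$ dominated by $\|\cdot\|_2$. Approximating $y$ by finite Fourier sums, one sees as in \cite[Lemma 3.10]{Ha} that
\begin{equation}\label{translate}
\sup_n\|x_n\|<\infty,\quad\hgt(x_n)\to0\quad\Longrightarrow\quad\hgt(yx_n)\to0\ \text{ for all }y\in M.
\end{equation}

Let $\cN=\langle M,e_A\rangle$ be the basic construction, with its trace $\hat\tau$. The projections $e_h=v_he_Av_h^*$ have trace one and form a partition of unity. The formula $\rho_h=\Ad(Jv_hJ)$ defines a trace preserving action of $\Lambda$ on $\cN$ with fixed point algebra $M$, and $\rho_h(e_k)=e_{kh^{-1}}$. In particular, $\rho$ is a multiple of the regular representation on $L^2(\cN)=\bigoplus_kL^2(\cN)e_k$. The operator valued weight $E=\sum_h\rho_h$ satisfies $E(xe_Ay)=xy$ and $\tau\circ E=\hat\tau$. For precompact sets $K,K'\subset L^2(\cN)$ we have
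\begin{equation}\label{decay}
\sup_{a\in K,\ b\in K'}\|a\rho_h(b)\|_1\to0\quad\text{as }h\to\infty.
\end{equation}
Indeed, by density it suffices to consider $a=ae_k$ and $b=e_lb$, and then $a\rho_h(b)=0$ for all but one $h$.

From now on we fix a non-zero projection $p\in M$ and a subgroup $\cG\subset\cU(pMp)$. The group $G=\cG\times\Lambda$ acts on $p\cN p$ and on $\cH=L^2(p\cN p)$ by
\[(x,h)b=x\rho_h(b)x^*.\]
We view $\Lambda$ as a normal subgroup of $G$. Set $\xi=pe_Ap\in\cH$. A direct computation and Bessel's inequality for $\{e_h\}$ give
\begin{equation}\label{bessel}
\langle(x,h)\xi,\xi\rangle=\|E_A(xv_h^*)\|_2^2,\qquad\sum_{h\in\Lambda}|\langle(x,h)\xi,\eta\rangle|^2\le\|\eta\|_2^2
\end{equation}
for all $x\in\cG$ and $\eta\in\cH$.

The map $y\mapsto e_Ay$ is a unitary from $L^2(M)$ onto $e_AL^2(\cN)$. For $b\in L^2(\cN)$ we can thus define $w_k\in L^2(M)$ by $e_Av_k^*b=e_Aw_k$, so that $b=\sum_kv_ke_Aw_k$. Enumerating $\Lambda$, and adding zeros if it is finite, we obtain a column $W(b)=(w_k)_k\in L^2(M)^\infty$. The map $W$ is a right $M$-linear isometry, and $W(b)^*W(b)=E(b^*b)$.

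\begin{lem}\label{W}
For $b\in\cH$ and $(x,h)\in G$ we have $W((x,h)b)\,x\in\cU(M_\infty(A))\,v_hW(b)$.
\end{lem}
\begin{proof}
Put $u=x+1-p$. The left hand side equals $W(u\rho_h(b))$, and $\rho_h(b)=\sum_lv_lv_h^*e_Av_hw_l$. Hence
\[e_Av_k^*u\rho_h(b)=\sum_le_AE_A(v_k^*uv_lv_h^*)v_hw_l.\]
The matrix $(E_A(v_k^*uv_lv_h^*))_{k,l}$ is unitary, because $(v_k)_k$ and $(uv_lv_h^*)_l$ are both orthonormal bases of the right $A$-module $L^2(M)$.
\end{proof}

\begin{lem}\label{local}
Let $K\subset L^2(M)^\infty$ be precompact and $0\ne w_0\in L^2(M)^\infty$. There are a finite set $S\subset\Lambda$ and an $\varepsilon>0$ with the following property. If $x\in M$ is a contraction and $wx\in\cU(M_\infty(A))v_hw_0$ for some $w\in K$ and $h\in\Lambda$, then $\|E_A(xv_g^*)\|_2\ge\varepsilon$ for some $g\in ShS$.
\end{lem}
\begin{proof}
If $wx=av_hw_0$ with $a$ unitary, then $E_A(wxw_0^*v_h^*)=av_hE_A(w_0w_0^*)v_h^*$ has $L^1$-norm $\|w_0\|_2^2$. For arbitrary columns $w,w'$ we have $\|E_A(wxw'^*v_h^*)\|_1\le\|w\|_2\|w'\|_2$. Approximating $K\cup\{w_0\}$, we therefore find a finite set $Y$ of finitely supported columns, whose entries are finite Fourier sums, such that in the situation of the lemma
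\[\max_{y,y'\in Y}\|E_A(yxy'^*v_h^*)\|_1\ge\|w_0\|_2^2/2.\]
Let $S$ be a finite symmetric set containing the Fourier supports of all these entries. The left hand side is at most $\max_{g\in ShS}\|E_A(xv_g^*)\|_2$ times a constant depending only on $Y$.
\end{proof}

We call a non-zero projection $z\in p\cN p$ of finite trace a \textit{block} if every $gz$, $g\in G$, is equal or orthogonal to $z$.

\begin{lem}\label{block}
Let $z$ be a block. Its stabilizer $F\subset\Lambda$ is finite, and $r=|F|^{-1}E(z)$ is a projection whose $\cG$-conjugates are pairwise equal or orthogonal. Let $\cG_0$ be the stabilizer of $r$. Then
\[\delta(x)=\{h\in\Lambda\mid(x,h)z=z\}\]
defines a homomorphism $\delta:\cG_0\to N_\Lambda(F)/F$. The column $w=|F|^{-1/2}W(z)$ is a partial isometry with
\[w^*w=r,\qquad ww^*\in M_\infty(A\rtimes F),\qquad wxw^*\in M_\infty(A\rtimes F)v_h\]
for $x\in\cG_0$ and $h\in\delta(x)$.
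\end{lem}
\begin{proof}
Finiteness of $F$ follows from (\ref{decay}). The projections $r$ and $xrx^*$ are the sums of the $\Lambda$-orbits of $z$ and $xzx^*$. These orbits either coincide or are orthogonal. So the stabilizer of $z$ in $G$ projects onto $\cG_0$, and it meets $\Lambda$ in $F$. This gives the assertions on $r$ and $\delta$. Also $w^*w=|F|^{-1}E(z)=r$.

Write $W(z)=(w_k)_k$. Then $e_Aw_k=e_Av_k^*z$ and $w_l^*e_{g^{-1}}=\rho_g(w_l^*e_A)=\rho_g(z)v_le_{g^{-1}}$. For $x\in\cG_0$ we obtain
\[E_A(w_kxw_l^*v_g^*)e_Av_g=e_Aw_kxw_l^*e_{g^{-1}}=e_Av_k^*\,z\,((x,g)z)\,xv_le_{g^{-1}}.\]
This vanishes unless $g\in\delta(x)$. The case $x=p$ gives $ww^*\in M_\infty(A\rtimes F)$.
\end{proof}

\section{PROOFS OF THE MAIN THEOREMS}
We begin by constructing the seminorm to be maximized. For a tuple $\bx=(x_1,\dots,x_n)$ in $\cG$ and $\eta\in\cH$, set
\[\|\eta\|_{\bx}=\Big(\frac1n\sum_{i=1}^n\sum_{h\in\Lambda}|\langle(x_i,h)\xi,\eta\rangle|^4\Big)^{1/4}.\]
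By (\ref{bessel}), this is a seminorm which satisfies
\begin{equation}\label{interp}
\|\eta\|_\bx^4\le\|\eta\|_2^2\max_{i,h}|\langle(x_i,h)\xi,\eta\rangle|^2\le\|\eta\|_2^4,\qquad\|\xi\|_\bx\ge\hgt(\cG)^2.
\end{equation}
A vector $\eta$ in a representation of $\Lambda$ is called \textit{$R$-bounded} if $\delta_h\mapsto h\eta$ extends to an operator $L_\eta$ on $\ell^2(\Lambda)$ with $\|L_\eta\|^2\le R$. Equivalently, $\sum_h|\langle h\eta,\zeta\rangle|^2\le R\|\zeta\|^2$ for all $\zeta$. The vectors in $G\xi$ are $1$-bounded.

\begin{lem}\label{seminorm}
\begin{enumerate}
\item Let $R\ge1$. Every $\eta$ in the unit ball of $\cH$ is an orthogonal sum $\eta_1+\eta_2$, where $\eta_1$ is $R$-bounded and $\|\eta_2\|_\bx\le R^{-1/4}$ for all tuples $\bx$.
\item There is a $G$-invariant seminorm $\tn{\cdot}$ on $\cH$ with the following property. For every $\theta>0$ there is a tuple $\bx$, whose length depends only on $\theta$, such that $\big|\|\eta\|_\bx-\tn\eta\big|\le\theta\|\eta\|_2$ for all $\eta\in\cH$.
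\end{enumerate}
\end{lem}
\begin{proof}
(1) The representation $\rho$ extends to a normal representation of $L(\Lambda)$ on $\cH$. Let $D\in L^1(L(\Lambda))_+$ be the density of the functional $y\mapsto\langle y\eta,\eta\rangle$, and put $q=1_{[0,R]}(D)$. Then $\tau(1-q)\le1/R$. The vector $\eta_1=q\eta$ is $R$-bounded, since $\|y\eta_1\|_2^2=\tau(y^*yqD)\le R\|y\|_2^2$. For $\eta_2=(1-q)\eta$ and $g\in G$ we have
\[|\langle g\xi,\eta_2\rangle|\le\|(1-q)g\xi\|_2\le\|1-q\|_2\le R^{-1/2}.\]
Now apply (\ref{interp}).

(2) Let $\mathcal R$ be the commutant of $(\rho\otimes\rho)(\Lambda)$ on $\cH\otimes\cH$. Its canonical semifinite trace satisfies $\Tr(TL_aL_a^*)=\langle Ta,a\rangle$ for $T\in\mathcal R$ and bounded vectors $a\in\cH\otimes\cH$. If $\eta\in\cH$ is $R$-bounded and $\|\eta\|_2\le1$, then $a=\eta\otimes\eta$ is $R$-bounded, as one sees by expanding the second leg of a test vector in an orthonormal basis. Thus $\|L_aL_a^*\|_2\le R^{1/2}$.

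For $x\in\cG$, let $\Omega_x=L_aL_a^*$ with $a=(x,e)\xi\otimes(x,e)\xi$. Then $0\le\Omega_x\le1$ and $\|\Omega_x\|_2\le1$. The average $\Omega_\bx=\frac1n\sum_i\Omega_{x_i}$ satisfies
\[\|\eta\|_\bx^4=\langle\Omega_\bx(\eta\otimes\eta),\eta\otimes\eta\rangle.\]
Let $\Omega$ be the element of minimal $\|\cdot\|_2$-norm in the $\|\cdot\|_2$-closed convex hull of $\{\Omega_x\}$. The diagonal action of $\cG$ on $\cH\otimes\cH$ is by unitaries of $\mathcal R$ which permute the $\Omega_x$. So $\Omega$ commutes with the diagonal action of $G$, and
\[\tn\eta=\langle\Omega(\eta\otimes\eta),\eta\otimes\eta\rangle^{1/4}\]
is $G$-invariant.

For every $n$ there is an $n$-tuple $\bx$ with $\|\Omega_\bx-\Omega\|_2\le2n^{-1/2}$. This is Maurey's sampling argument: choose a convex combination $\Omega'$ within $n^{-1/2}$ of $\Omega$, and draw the $x_i$ independently according to its weights. The expectation of $\|\Omega_\bx-\Omega'\|_2^2$ is then at most $1/n$. These $\Omega_\bx$ converge strongly to $\Omega$, so $\tn\cdot$ is a pointwise limit of seminorms $\|\cdot\|_\bx$. In particular it is a seminorm, and $\tn{\eta_2}\le R^{-1/4}$ in (1).

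Finally, take an integer $R$, let $n=R^3$, and decompose a unit vector $\eta$ as in (1). Then
\[\big|\|\eta_1\|_\bx^4-\tn{\eta_1}^4\big|\le\|\Omega_\bx-\Omega\|_2R^{1/2}\le2/R,\]
and hence $\big|\|\eta\|_\bx-\tn\eta\big|\le4R^{-1/4}$.
\end{proof}

The next proposition is the key step. We call a quantity \textit{controlled} if it is bounded by a constant depending only on $\hgt(\cG)$.

\begin{prop}\label{compact}
Assume that $\hgt(\cG)>0$. There are a unit vector $\eta\in\cH$ and a controlled integer $N$ such that the symmetric set $U=\{g\in G\mid\|g\eta-\eta\|_2\le1/2\}$ has the following properties.
\begin{enumerate}
\item $G$ is covered by $N$ left translates of $U\Lambda$.
\item $U^2$ is covered by $N$ left translates of $U$, and $|U^2\cap\Lambda|\le N$.
\item $U\eta$ is precompact.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\alpha=\hgt(\cG)^2$ and $\kappa=\sup\{\tn\eta\mid\|\eta\|_2=1\}$. By (\ref{interp}) we have $\alpha\le\kappa\le1$.

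\textit{Step 1. Let $0<\theta\le\alpha/4$. There is a subspace $\cH_\theta\subset\cH$, of dimension bounded in terms of $\alpha$ and $\theta$, such that every unit vector $\eta$ with $\tn\eta\ge\kappa-\theta$ has a $\Lambda$-translate within distance $(192\alpha^{-5}\theta^{1/2})^{1/2}$ of $\cH_\theta$.}

Apply Lemma \ref{seminorm} with errors $\alpha/4$ and $\theta$ to get tuples $\mathbf y=(y_i)$ and $\bx=(x_1,\dots,x_n)$. We define increasing finite dimensional subspaces of $\cH$, with orthogonal projections $P_j$. Let $P_0$ project onto the span of the vectors $(y_i,e)\xi$. Given $P_j$, put
\[I_j=\{(i,h)\mid\|P_j(x_i,h)\xi\|_2\ge\theta\},\]
and let $P_{j+1}$ project onto the span of $P_j\cH$ and the vectors $(x_i,h)\xi$ with $(i,h)\in I_j$. By (\ref{bessel}), $|I_j|\le n\theta^{-2}\operatorname{rank}P_j$. We take $\cH_\theta=P_m\cH$ with $m=\lceil\theta^{-2}\rceil$.

Let $\eta$ be as in the statement of Step 1. Then $\|\eta\|_{\mathbf y}\ge\alpha/2$, so by (\ref{interp}) some $|\langle(y_i,h)\xi,\eta\rangle|$ is at least $\alpha^2/4$. After translating $\eta$ we may assume that $h=e$, and thus $\|P_0\eta\|_2\ge\alpha^2/4$. Choose $j<m$ with $\|(P_{j+1}-P_j)\eta\|_2\le\theta$, and put
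\[\eta'=P_j\eta,\qquad\eta''=(1-P_{j+1})\eta,\qquad t=\|\eta'\|_2^2\ge\alpha^4/16.\]
The coefficients $\langle(x_i,h)\xi,\eta''\rangle$ vanish on $I_j$. Outside $I_j$, the coefficients of $\eta'$ are at most $\theta$, so their normalized $\ell^4$-norm is at most $\theta^{1/2}$ by (\ref{bessel}). Since $\|\eta''\|_2^2\le1-t$, we get
\begin{align*}
\kappa-2\theta\le\|\eta\|_\bx&\le(\|\eta'\|_\bx^4+\|\eta''\|_\bx^4)^{1/4}+\theta^{1/2}+\theta\\
&\le\kappa\,(t^2+(1-t)^2)^{1/4}+\theta^{1/2}+3\theta.
\end{align*}
As $(t^2+(1-t)^2)^{1/4}\le1-t(1-t)/2$, this gives $\kappa t(1-t)\le12\theta^{1/2}$. Hence $\|\eta-\eta'\|_2^2=1-t\le192\alpha^{-5}\theta^{1/2}$.

\textit{Step 2. The choice of $\eta$.} By Step 1, a maximizing sequence of unit vectors is totally bounded for the pseudometric $\inf_h\|\rho_h\zeta-\zeta'\|_2$. Passing to a subsequence and translating its terms, we obtain a Cauchy sequence. Its limit $\eta$ is a unit vector with $\tn\eta=\kappa$.

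Every vector in $G\eta$ is again a maximizer. So by Step 1, for every $\varepsilon>0$ there is a finite set $Y_\varepsilon\subset G$, of size bounded in terms of $\alpha$ and $\varepsilon$, with the following property: for each $g\in G$ there are $y\in Y_\varepsilon$ and $h\in\Lambda$ such that
\begin{equation}\label{net}
\|g\eta-\rho_hy\eta\|_2\le\varepsilon.
\end{equation}
Taking $\varepsilon=1/4$ proves (1).

\textit{Step 3. Proof of (2) and (3).} Write $\eta=\eta_1+\eta_2$ as in Lemma \ref{seminorm}. Then $\kappa\le\kappa\|\eta_1\|_2+R^{-1/4}$, so $\|\eta_2\|_2\le1/8$ for a controlled value of $R$. Since $\eta_1$ is $R$-bounded, for every unit vector $\zeta$ there are at most $64R$ elements $h$ with $|\langle\rho_h\zeta,\eta\rangle|\ge1/4$.

If $g\in U^2$, then $\operatorname{Re}\langle g\eta,\eta\rangle\ge1/2$. Thus $|U^2\cap\Lambda|\le64R$. Moreover, for $g\in U^2$ and $\varepsilon\le1/4$, the pair $(y,h)$ in (\ref{net}) satisfies $|\langle\rho_hy\eta,\eta\rangle|\ge1/4$. So $U^2\eta$ is covered by at most $64R|Y_\varepsilon|$ balls of radius $\varepsilon$ with centers in $G\eta$. Taking $\varepsilon=1/4$ gives (2), and letting $\varepsilon\to0$ gives (3).
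\end{proof}

We next extract a central extension from the set $U$. The second half of the proof is the argument of \cite[Theorem 1.2]{FK}, with the constants kept track of.

\begin{lem}\label{group}
In the situation of Proposition \ref{compact}, there are a subgroup $H_0\subset G$ and a subset $V_0\subset H_0$ containing the identity such that the following hold.
\begin{enumerate}
\item The projection $\cG_0$ of $H_0$ to $\cG$ has controlled index.
\item $C=H_0\cap\Lambda$ is central in $H_0$ and has a controlled number of generators.
\item $H_0=V_0C$, and $V_0^j\eta$ is precompact for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction, $U^j$ is covered by $N^{j-1}$ left translates of $U$. Therefore $U^j\eta$ is precompact and $|U^j\cap\Lambda|\le N^j$. Let $H$ be the group generated by $U$, and let $\Sigma=H\cap\Lambda$. Then $\Sigma$ is normal in $H$, and $[G:H\Lambda]\le N$.

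We claim that $H=V\Sigma$ for $V=U^{3N}$. Otherwise the sets $U^j\Sigma$ increase strictly for $j\le3N$. We can then pick $g_0=1$ and $g_j\in U^{3j}\Sigma\setminus U^{3j-1}\Sigma$ for $1\le j\le N$. Two of these elements, $g_i$ and $g_j$ with $i<j$, lie in the same left translate of $U\Lambda$. Then $g_i^{-1}g_j\in U^2\Lambda\cap H=U^2\Sigma$. So $g_j\in U^{3i+2}\Sigma$, a contradiction.

Let $S=V^3\cap\Sigma$. We have $V^2\subset VS$, hence $H=V\langle S\rangle$, and hence $\Sigma=\langle S\rangle$. For $g\in V$ we have $gSg^{-1}\subset V^5\cap\Lambda$. So the elements of $V$ induce a controlled number of automorphisms of $\Sigma$. Let $H_1$ be the centralizer of $\Sigma$ in $H$. Then $V$ meets a controlled number of cosets of $H_1$. Since $H\Lambda=V\Lambda$, the projection $\cG_0$ of $H_1$ to $\cG$ has controlled index.

Choose a set $T\subset\Sigma$ of controlled size, containing $e$, which implements all those automorphisms $\Ad(g^{-1})|_\Sigma$, $g\in V$, that are inner. As $H_1\subset V\Sigma$, every $x\in\cG_0$ has a lift $\gamma_x=g_xt_x\in H_1$ with $g_x\in V$ and $t_x\in T$. We lift the identity to the identity. The elements $c_{x,y}=\gamma_{xy}^{-1}\gamma_x\gamma_y$ belong to $H_1\cap\Sigma$, which is central in $H_1$. Since the $\gamma_x$ commute with $\Sigma$, we have
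\[c_{x,y}\,t_{xy}t_x^{-1}t_y^{-1}=g_{xy}^{-1}g_xg_y\in S.\]
So the $c_{x,y}$ take a controlled number of values. Let $C$ be the group they generate, and set $V_0=\{\gamma_x\mid x\in\cG_0\}$ and $H_0=V_0C$. Then $H_0$ is a group with $H_0\cap\Lambda=C$. Finally, $V_0\subset VT$ is contained in some power of $U$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume first that the stated objects exist. Fix $s$ with $w(s)\neq0$, a finite set $Y$ with $\cG=Y\cG_0$, and a compact set $D\subset C_\R$ with $C_\R=D+C\otimes1$. For $x\in\cG_0$ we can write $\delta(x)=[h,t]$ with $t\in D$. For $y\in Y$ we then have
\[(w(s+t)y^*)\,yx\in\cU(M_\infty(A))v_hw(s).\]
The columns $w(s+t)y^*$ range over a compact set, so $\hgt(\cG)>0$ by Lemma \ref{local}.

Conversely, assume that $\hgt(\cG)>0$, and take $\eta,H_0,V_0,\cG_0,C$ from Lemma \ref{group}. Let $\Lambda_0$ be the projection of $H_0$ to $\Lambda$. Then $C$ is central in $\Lambda_0$. Put $b=|\eta|$. This is a positive unit vector, and the sets $V_0^jb$ are precompact.

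We first extend $c\mapsto-c\otimes1$ to a homomorphism $\varphi:H_0\to C_\R$ which is bounded on $V_0$. Let $K$ be the closure of $V_0b$. By (\ref{decay}), the family $(cK)_{c\in C}$ is locally finite, so $X=CK$ is the closure of $H_0b$. The group $H_0$ acts isometrically on the compact metric space $X/C$, and therefore preserves a probability measure $\mu$. Put $\phi(\zeta)=\max(0,1/2-\operatorname{dist}(\zeta,K))$ and
\[\chi(\zeta)=\frac{\sum_{c\in C}\phi(c\zeta)\,(c\otimes1)}{\sum_{c\in C}\phi(c\zeta)},\qquad\zeta\in X.\]
The sums are locally finite by (\ref{decay}). So $\chi:X\to C_\R$ is continuous, and $\chi(c\zeta)=\chi(\zeta)-c\otimes1$. Since $C$ is central, we can define
\[\varphi(g)=\int_{X/C}\big(\chi(g\zeta)-\chi(\zeta)\big)\,d\mu(\zeta),\qquad g\in H_0.\]
Invariance of $\mu$ shows that $\varphi$ is a homomorphism, and clearly $\varphi(c)=-c\otimes1$. If $g\in V_0$ and $\zeta\in K$, then $g\zeta$ lies in the compact closure of $V_0^2b$. So $\varphi$ is bounded on $V_0$.

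Now let $H_0$ act isometrically on $\cH\times C_\R$ by $g(\zeta,u)=(g\zeta,u+\varphi(g))$. Let $\tilde X$ be the closure of the orbit of $(b,0)$. Since $V_0(b,0)$ is precompact, $\tilde X/C$ is compact and carries an invariant probability measure $\tilde\mu$. Take a continuous compactly supported function $\psi\ge0$ on $C_\R$ with $\psi(0)>0$, and define
\[\beta(s)=\int_{\tilde X/C}\ \sum_{c\in C}\psi(u+\varphi(c)-s)\,c\zeta\ d\tilde\mu(\zeta,u)\in\cH,\qquad s\in C_\R.\]
The sum is locally finite, because $\varphi|_C$ has finite kernel and discrete image. So $\beta$ is continuous. All the vectors $c\zeta$ are positive and non-zero, so $\beta(u)\neq0$ whenever $(\zeta,u)$ represents a point in the support of $\tilde\mu$. Invariance of $\tilde\mu$ gives
\[g\beta(s)=\beta(s+\varphi(g)),\qquad g\in H_0.\]

The formula $\delta(x)=[h,\varphi(x,h)]$, for $(x,h)\in H_0$, defines a homomorphism $\delta:\cG_0\to\Lambda_0\times_CC_\R$. We have $\delta(x)=[h,t]$ exactly when $(x,h)\in H_0$ and $t=\varphi(x,h)$. By Lemma \ref{W}, the map $w(s)=W(\beta(s))$ satisfies (\ref{model}). The bounds are those of Lemma \ref{group}.
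\end{proof}

To obtain partial isometries, we use the multiplication of $\cN$. For a map $k:\cG\to\Lambda$, set
\[\cK_k=\{b\in\cH\mid\{(x,k(x))b\}_{x\in\cG}\text{ is precompact}\}.\]
This is a closed $*$-invariant subspace of $\cH$. We call the non-zero spaces $\cK_k$ the \textit{components}. By (1) and (3) of Proposition \ref{compact}, a group of positive height has at least one component. The group $G$ permutes the components, since
\begin{equation}\label{permute}
(y,h)\cK_k=\cK_{k'}\quad\text{with }k'(x)=k(xy)h^{-1}.
\end{equation}
If a vector lies in a component for a finite index subgroup $\cG_1\subset\cG$, it also lies in a component for $\cG$. To see this, extend $k$ by $k(yx)=k(x)$, for $x\in\cG_1$ and $y$ in a transversal.

\begin{lem}\label{comp}
\begin{enumerate}
\item If $\{k(x)l(x)^{-1}\mid x\in\cG\}$ is finite, then $\cK_k=\cK_l$. Otherwise $\cK_k\cK_l=0$.
\item Let $\cK$ be a component. Then $\cK\cap\cN$ is a $*$-algebra which contains the spectral projections $1_{(t,\infty)}(|b|)$ for $b\in\cK$ and $t>0$. Its weak closure $\cD$ satisfies $\cD\cap\cH\subset\cK$.
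\end{enumerate}
\end{lem}
\begin{proof}
(1) The first assertion is clear. For $a\in\cK_k$, $b\in\cK_l$ and $x\in\cG$ we have
\[\|ab\|_1=\big\|((x,k(x))a)\,\rho_{k(x)l(x)^{-1}}((x,l(x))b)\big\|_1.\]
So the second assertion follows from (\ref{decay}).

(2) Multiplication is $\|\cdot\|_2$-continuous on norm bounded sets, so $\cK\cap\cN$ is a $*$-algebra. The space $\cK$ is stable under continuous $G$-equivariant maps. It thus contains $\phi(|b|)$ for Lipschitz functions $\phi$ with $\phi(0)=0$, and by closedness it contains the spectral projections. In particular, the projections in $\cK$ form a directed set, whose supremum is the unit of $\cD$. If $q$ is such a projection and $b\in\cD\cap\cH$, then $bq\in\cK$ by Kaplansky's density theorem. Letting $q$ increase gives $b\in\cK$.
\end{proof}

We call the unit $z$ of $\cD$ the \textit{unit} of the component $\cK$. It satisfies $zb=b$ for all $b\in\cK$. Distinct components have orthogonal units.

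The following theorem extends \cite[Theorem 3.7]{Ha}. No mixing or ergodicity is assumed.

\begin{thm}\label{central}
Let $\cG\subset\cU(pMp)$ have positive height, and assume that $\cG''\nprec_MA\rtimes C_\Lambda(h)$ for all $h\ne e$. Then there is a projection $r\in pMp$ whose $\cG$-conjugates are pairwise equal or orthogonal, a homomorphism $\delta$ from its stabilizer $\cG_0$ to $\Lambda$, and a partial isometry $w\in M_{\infty,1}(M)$ such that
\[w^*w=r,\qquad ww^*\in M_\infty(A),\qquad wxw^*\in M_\infty(A)v_{\delta(x)}\quad\text{for all }x\in\cG_0.\]
If $f\in Z(A)$ denotes the central support of $ww^*$, we can moreover arrange that $\tau(r)\ge\hgt(\cG)^2$ and $\tau(f)\ge\hgt(\cG)^2$.
\end{thm}
\begin{proof}
We first show that $\Lambda$ acts freely on the set of components. Suppose that $\rho_h\cK_k=\cK_k\neq0$. By (\ref{permute}) and Lemma \ref{comp}, the set $\{k(x)hk(x)^{-1}\}$ is finite. So $k(\cG)\subset S'C_\Lambda(h)$ for a finite set $S'$. Apply Lemmas \ref{W} and \ref{local} to a non-zero $b\in\cK_k$. We find a finite set $S$ and an $\varepsilon>0$ such that every $x\in\cG$ has a Fourier coefficient of norm at least $\varepsilon$ in $SS'C_\Lambda(h)S$. Thus $\cG''\prec_MA\rtimes C_\Lambda(h)$, and so $h=e$.

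It follows that the unit $z$ of a component has pairwise orthogonal $\Lambda$-translates. Hence $E(z)$ is a projection and $\hat\tau(z)\le1$. So $z$ belongs to its component, and is a block with trivial stabilizer in $\Lambda$. Let $(z_i)_{i\in I}$ be representatives of the $\Lambda$-orbits of these units. Lemma \ref{block} provides $r_i,\cG_i,\delta_i,w_i$ with all the required properties except for the bounds. Let $f_i$ be the central support of $w_iw_i^*$. The $r_i$ are pairwise orthogonal and permuted by $\cG$. In particular, $p_0=p-\sum_ir_i$ commutes with $\cG$, and the maximum
\[\lambda=\max_{i\in I}\min(\tau(r_i),\tau(f_i))^{1/2}\]
is attained. It remains to prove that $\hgt(\cG)\le\lambda$.

Fix $\varepsilon>0$ and a non-empty finite set $I_0\subset I$ with $\|\sum_{i\notin I_0}r_i\|_2<\varepsilon$. The group $\cG_1=\bigcap_{i\in I_0}\cG_i$ has finite index in $\cG$. There is a sequence $x_n\in\cG_1$ with $\hgt(x_np_0)\to0$. Otherwise, Proposition \ref{compact} applied to $\cG_1p_0$ would give a non-zero $b=p_0bp_0$ in some component of $\cG$. But every component is supported under some $r_i$, which is orthogonal to $p_0$.

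By Kaplansky's density theorem, there are a finite set $S\subset\Lambda$ and contractions $w_i'=\sum_{s\in S}c_{i,s}v_s$, with $c_{i,s}\in M_{\infty,1}(A)$, such that $\|w_i-w_i'\|_2<\varepsilon/|I_0|$ for $i\in I_0$. Note that $\|c_{i,s}\|\le1$ and $\|c_{i,s}\|_2\le\tau(r_i)^{1/2}+\varepsilon$. For $x\in\cG_1$, put $u_i=w_ixw_i^*\in M_\infty(Af_i)v_{\delta_i(x)}$. Since $xr_i=w_i^*u_iw_i$, we have
\begin{equation}\label{expand}
\Big\|x-xp_0-\sum_{i\in I_0}\sum_{s,t\in S}v_s^*c_{i,s}^*u_ic_{i,t}v_t\Big\|_2\le3\varepsilon.
\end{equation}
The term with index $(i,s,t)$ belongs to $Av_{s^{-1}\delta_i(x)t}$. Its $\|\cdot\|_2$-norm is at most $\tau(r_i)^{1/2}+\varepsilon$. This norm is also at most $\tau(f_i)^{1/2}$, because $c_{i,s}^*u_ic_{i,t}$ is a contraction in $f_iM$. So every term has norm at most $\lambda+\varepsilon$.

We want to choose $x$ so that the elements $s^{-1}\delta_i(x)t$ are distinct. Let $(i,s,t)\neq(j,s',t')$, and consider the set of $x\in\cG_1$ with $s^{-1}\delta_i(x)t=s'^{-1}\delta_j(x)t'$. If it is non-empty, then $(i,s)\neq(j,s')$, and the set is a right coset of
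\[\mathcal L=\{x\in\cG_1\mid\delta_j(x)=g\delta_i(x)g^{-1}\},\qquad g=s's^{-1}.\]
The elements $(x,\delta_j(x))$, $x\in\mathcal L$, fix both $z_j$ and $\rho_g(z_i)$. If $\mathcal L$ had finite index, these two units would lie in the same component and hence coincide. This would force $i=j$ and $g=e$. So $\mathcal L$ has infinite index.

Thus we must avoid finitely many right cosets of infinite index subgroups of $\cG_1$. Fix a free ultrafilter $\omega$. For each such coset $\mathcal Lx'$, the set of $y\in\cG_1$ such that $yx_n\in\mathcal Lx'$ for $\omega$-almost all $n$ is empty or a right coset of $\mathcal L$. By Neumann's lemma, there is a $y\in\cG_1$ such that $yx_n$ avoids all our cosets for infinitely many $n$. By (\ref{translate}), one such element $x=yx_n$ satisfies $\hgt(xp_0)<\varepsilon$. Then (\ref{expand}) gives $\hgt(x)\le\lambda+5\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
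Suppose that $r,f,\delta,w$ exist. Then $\cG_0$ has finite index. For $x\in\cG_0$, the partial isometry $wxw^*v_{\delta(x)}^*$ extends to a unitary $a\in M_k(A)$, and $wx=av_{\delta(x)}w$. So $\hgt(\cG)>0$ by Theorem \ref{main2}, applied with trivial $C$.

Conversely, assume that $\hgt(\cG)>0$. Since $\Lambda$ is i.c.c. and $\cG''=M$, Theorem \ref{central} applies. Take $r,\cG_0,\delta,w,f$ from that theorem, and put $q=ww^*$ and $\Lambda_0=\delta(\cG_0)$. The sum of the distinct conjugates of $r$ is central in $M$, so it equals $1$. Thus $n=[\cG:\cG_0]=\tau(r)^{-1}\le\hgt(\cG)^{-2}$.

For $x\in\cG_0$, the partial isometry $wxw^*v_{\delta(x)}^*\in M_\infty(A)$ has left support $q$ and right support $\sigma_{\delta(x)}(q)$. Hence the center valued trace $T=(\Tr\otimes E_{Z(A)})(q)\in L^1(Z(A))$ is $\Lambda_0$-invariant, and so is its support $f$.

We have $rxr=0$ for $x\in\cG\setminus\cG_0$, so $\cG_0r$ generates $rMr$. Therefore
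\[qM_\infty(M)q=wMw^*\subset M_\infty(A\rtimes\Lambda_0).\]
For $h\notin\Lambda_0$ this implies $qM_\infty(A)v_hq=0$, that is, $f\sigma_h(f)=0$. As $M$ is a factor, $\Lambda$ acts ergodically on $Z(A)$. So $\Lambda_0$ is the stabilizer of $f$, the translates of $f$ form a partition of unity, and $\Lambda_0$ acts ergodically on $Z(A)f$. In particular, $m=[\Lambda:\Lambda_0]=\tau(f)^{-1}\le\hgt(\cG)^{-2}$.

Since $\tau(T)=1/n$, we obtain $T=(m/n)f$. Thus $q$ is equivalent in $M_\infty(A)$ to a projection in $M_k(Af)$, where $k=\lceil m/n\rceil$. Multiplying $w$ on the left by a partial isometry which implements this equivalence, we get $w\in M_{k,1}(M)$ as required.

In case (1) we have $m,n<2$. In case (2) we have $r=f=1$, because $r$ is fixed by $\cG_0$ and $f$ by $\Lambda_0$. In both cases $m=n=k=1$. So $w$ is a unitary in $M$, and $w\cG w^*\subset\cU(A)\cdot\Lambda$.
\end{proof}

We end this section with the complementary result, in which weak mixing is kept and nothing is assumed about $\Lambda$ or its centralizers.

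\begin{thm}\label{mixing}
Let $\cG\subset\cU(pMp)$ have positive height, and assume that $\Ad\cG$ is weakly mixing on $L^2(pMp)\ominus\C p$. Then there are a finite subgroup $F\subset\Lambda$, a homomorphism $\delta:\cG\to N_\Lambda(F)/F$ and a partial isometry $w\in M_{\infty,1}(M)$ such that
\[w^*w=p,\qquad ww^*\in M_\infty(A\rtimes F),\qquad wxw^*\in M_\infty(A\rtimes F)v_h\]
for all $x\in\cG$ and $h\in\delta(x)$.
\end{thm}
\begin{proof}
Take a component $\cK_k$, and let $\cD$ be as in Lemma \ref{comp}. Let $q\in\cD$ be a non-zero projection of finite trace. We have $xE(q)x^*=E((x,k(x))q)$, and $b\mapsto E(b^*b)^{1/2}$ is continuous from $\cH$ to $L^2(pMp)$. So $E(q)^{1/2}$ has a precompact $\cG$-orbit. By weak mixing,
\begin{equation}\label{scalar}
E(q)=\frac{\hat\tau(q)}{\tau(p)}\,p.
\end{equation}
Since $q\le E(q)$, we get $\hat\tau(q)\ge\tau(p)$. Hence $\cD$ has a minimal projection $q_0$ of finite trace. Let $z$ be its central support in $\cD$, so that $\cD z\cong B(\mathcal E)$ for a Hilbert space $\mathcal E$. Every $gz$ is a minimal central projection in the algebra of some component. It is therefore equal or orthogonal to $z$.

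We show that $\mathcal E$ is finite dimensional. Let $F\subset\Lambda$ be the stabilizer of $z$. For $h\in F$, write $\rho_h|_{\cD z}=\Ad U_h$ with $U_h\in\cU(\mathcal E)$ and $U_e=1$. Put $\lambda=\hat\tau(q_0)/\tau(p)$. Multiplying (\ref{scalar}) by $z$ gives
\[\sum_{h\in F}U_hTU_h^*=\lambda\Tr(T)1\]
for rank one projections $T$, and so for all $T\in B(\mathcal E)$ of finite rank. For orthonormal vectors $\zeta_1,\dots,\zeta_n$, it follows that
\[\sum_{h\in F}\langle U_h\zeta_i,\zeta_i\rangle\overline{\langle U_h\zeta_j,\zeta_j\rangle}=\lambda\delta_{i,j}.\]
Considering the term $h=e$, we obtain
\[n^2\le\sum_{h\in F}\Big|\sum_i\langle U_h\zeta_i,\zeta_i\rangle\Big|^2=\lambda n.\]
Thus $\dim\mathcal E\le\lambda$, and $z$ is a block. By (\ref{scalar}), the projection $r$ of Lemma \ref{block} equals $p$. That lemma completes the proof.
\end{proof}

\section{APPLICATIONS AND EXAMPLES}
Recall that a probability measure preserving action is \textit{aperiodic} if every finite index subgroup acts ergodically. The translation action of a dense subgroup of a connected compact group is aperiodic but not weakly mixing. The following conjugacy criterion applies to such actions.

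\begin{cor}
Let $\Lambda\curvearrowright X$ and $\Gamma\curvearrowright Y$ be free ergodic probability measure preserving actions, with $\Lambda$ i.c.c. Assume that $L^\infty(X)\rtimes\Lambda=L^\infty(Y)\rtimes\Gamma$, and put $\cG=\cU(L^\infty(Y))\cdot\Gamma$. If $\hgt(\cG)>1/\sqrt2$, or if $\hgt(\cG)>0$ and both actions are aperiodic, then the actions are conjugate.
\end{cor}
\begin{proof}
Write $A=L^\infty(X)$ and $B=L^\infty(Y)$. The group $\cU(B)$ is divisible, so every finite index subgroup of $\cG$ has the form $\cU(B)\cdot\Gamma_0$. Its relative commutant is $B^{\Gamma_0}$. In both cases, Theorem \ref{main1} therefore gives a unitary $w$ and a surjective homomorphism $\delta:\cG\to\Lambda$ with $wxw^*\in\cU(A)v_{\delta(x)}$. The map $\delta$ is locally constant for $\|\cdot\|_2$, so it is trivial on the connected group $\cU(B)$. Thus $wBw^*\subset A$, and equality holds since $B$ is maximal abelian. Now $\Ad w$ carries the action of $g\in\Gamma$ to the action of $\delta(u_g)$. By freeness, $g\mapsto\delta(u_g)$ is an isomorphism.
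\end{proof}

For $p=1$, the next corollary removes the hypothesis on centralizers from \cite[Theorem 4.1]{KV}.

\begin{cor}
Let $M=L_\omega(\Lambda)$ be a twisted group von Neumann algebra of a countable group. If $\cG\subset\cU(M)$ has positive height and $\Ad\cG$ is weakly mixing on $L^2(M)\ominus\C$, then $w\cG w^*\subset\mathbb T\{v_h\}_{h\in\Lambda}$ for a unitary $w\in M$.
\end{cor}
\begin{proof}
Take $F$ and $w$ from Theorem \ref{mixing}. The algebra $w^*M_\infty(L_\omega(F))w$ is finite dimensional, since $ww^*$ has trace one. It is normalized by $\cG$, and so equals $\C$. Hence $ww^*$ is equivalent in $M_\infty(L_\omega(F))$ to a minimal projection of $L_\omega(F)$ of trace one. This forces $F=\{e\}$, and we may take $w\in\cU(M)$.
\end{proof}

\begin{rem}\label{sharp}
We show that Theorem \ref{main1} is sharp. Let $\Gamma=\mathbb F_2$ and let $\Lambda\cong\mathbb F_{n+1}$ be a subgroup of index $n\ge2$. Put $B=\ell^\infty(\Gamma/\Lambda)$ and $A=M_n(\C)$, with the trivial action of $\Lambda$ on $A$. Then
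\[M=B\rtimes\Gamma=M_n(\C)\otimes L(\Lambda)=A\rtimes\Lambda.\]
The elements of $\cG=\cU(B)\cdot\Gamma$ are monomial matrices with non-zero entries in $\mathbb T\Lambda$. So $\hgt(\cG)\ge n^{-1/2}$.

For any objects as in Theorem \ref{main1}, we have $\Lambda_0=\Lambda$ and $\cG_0=\cU(B)\cdot\Gamma_0$. The homomorphism $\delta$ is trivial on the divisible group $\cU(B)$. Thus $\Gamma_0$, which is free of rank $[\Gamma:\Gamma_0]+1$, maps onto $\mathbb F_{n+1}$. This gives $[\cG:\cG_0]\ge n$. Consequently $\hgt(\cG)=n^{-1/2}$, the bound on $[\cG:\cG_0]$ is attained, and $\cG$ cannot be conjugated into $\cU(A)\cdot\Lambda$. Taking $n=2$ shows that the constant $1/\sqrt2$ is optimal. Since $Z(A)=\C$, the example also shows that the condition on $\cG$ in case (2) cannot be omitted.

Now exchange the two decompositions. Every element of $\cU(A)\cdot\Lambda$ has at most $n^2$ non-zero Fourier coefficients in $B\rtimes\Gamma$, so this group has positive height. Its finite index subgroups act ergodically on $M$. A conjugacy into $\cU(B)\cdot\Gamma$ would send the divisible group $\cU(A)$ into the abelian group $\cU(B)$, which is impossible. So the condition on the center cannot be omitted either.
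\end{rem}

\begin{rem}\label{real}
The vector group in Theorem \ref{main2} is necessary. Let $M=L(\mathbb Z)=L^\infty[0,1]$, with $v_1(\theta)=e^{2\pi i\theta}$, and let $\cG=\{x_t\}_{t\in\R}$, where $x_t(\theta)=e^{2\pi it\theta}$. The $n$-th Fourier coefficient of $x_t$ has modulus $|\sin\pi(t-n)|/(\pi|t-n|)$, so $\hgt(\cG)=2/\pi$. Relation (\ref{model}) holds with $C=\Lambda_0=\mathbb Z$, $\delta(x_t)=[0,t]$ and $w(s)=x_{-s}$.

Suppose that it also held with $C_\R=0$. Then $C$ is trivial. Since $\cG$ is divisible, $\cG_0=\cG$ and $\delta$ is trivial. So $wx_t=a_tw$ for a non-zero column $w=(w_k)$ and unitaries $a_t\in B(\ell^2(\mathbb N))$. Then $\sum_kw_k^*e_Aw_k$ is a non-zero trace class operator on $L^2[0,1]$ which commutes with all $x_t$, and hence with $L^\infty[0,1]$. No such operator exists.
\end{rem}

\begin{thebibliography}{IPV13}
\bibitem[AP]{AP} C. Anantharaman and S. Popa, \textit{An introduction to $\mathrm{II}_1$ factors}, book preprint.
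\bibitem[CFS26]{CFS} I. Chifan, Z. Flood and Y. Suzuki, \textit{$W^*$-superrigidity of mapping class groups of closed surfaces and central quotients of braid groups}, arXiv:2612.44444.
\bibitem[DV25]{DV} M. Donvil and S. Vaes, \textit{$W^*$-superrigidity for cocycle twisted group von Neumann algebras}, Invent. Math. \textbf{240} (2025), 193--260.
\bibitem[FK16]{FK} K. Fujiwara and M. Kapovich, \textit{On quasihomomorphisms with noncommutative targets}, Geom. Funct. Anal. \textbf{26} (2016), 478--519.
\bibitem[Ha22]{Ha} Y. Hashiba, \textit{On unitary groups of crossed product von Neumann algebras}, arXiv:2212.11467.
\bibitem[Io11]{Io} A. Ioana, \textit{$W^*$-superrigidity for Bernoulli actions of property (T) groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1175--1226.
\bibitem[IPV13]{IPV} A. Ioana, S. Popa and S. Vaes, \textit{A class of superrigid group von Neumann algebras}, Ann. of Math. \textbf{178} (2013), 231--286.
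\bibitem[KV17]{KV} A. S. Krogager and S. Vaes, \textit{A class of $\mathrm{II}_1$ factors with exactly two group measure space decompositions}, J. Math. Pures Appl. \textbf{108} (2017), 88--110.
\bibitem[Li84]{Li} P.-L. Lions, \textit{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.
\bibitem[Ne54]{Ne} B. H. Neumann, \textit{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.
\bibitem[Po06]{Po} S. Popa, \textit{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.
\end{thebibliography}

\end{document}
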